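# Greedy Kernel Quadrature with Matérn-Type Correlations: Convergence Rates and Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernel herding and sequential Bayesian quadrature are the two standard greedy designs for integration with a kernel. It has been an open problem whether they converge faster than Monte Carlo when the reproducing kernel Hilbert space is infinite-dimensional. We show that they do. On a closed manifold, herding has error $o(n^{-1/2})$ for every kernel with a positive expansion in Laplace eigenfunctions, and it gains a power of $n$ for Matérn-type kernels. With a rough Matérn kernel it attains, on average over the sample size, the optimal rate on Hölder classes of noncritical order. In one dimension, herding with the exponential or the distance kernel is rate-optimal for every true smoothness and has discrepancy $O(n^{-1}\log n)$. This proves the conjectured low discrepancy of Kritzinger's sequence. On Euclidean regions, sequential Bayesian quadrature attains the optimal rate for every smoothness and dimension.

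*Keywords:* Kernel Herding, Bayesian Quadrature, Misspecified Smoothness, Maximum Mean Discrepancy, Low-discrepancy Sequences

## 1 Introduction

Many tasks in statistics and computer experiments require the integral of a function that is expensive to evaluate. If the function is modeled as a Gaussian process, the mean squared error of a quadrature rule can be computed before any data are collected, and the nodes can be chosen one at a time to make it small. With equal weights this leads to *kernel herding* (Chen, Welling and Smola, 2010). With kriging weights it leads to *sequential Bayesian quadrature*, or SBQ (Huszár and Duvenaud, 2012). Both designs are deterministic and extensible, and both outperform random sampling in experiments.

The theory has not explained these experiments. Chen, Welling and Smola proved the rate $n^{-1}$ for herding under an interior-point assumption. Bach, Lacoste-Julien and Obozinski (2012) showed that this assumption fails for Mercer kernels of infinite rank, and left open whether herding then improves on the Monte Carlo rate $n^{-1/2}$. The same question has been open for SBQ. We address three aspects of the problem: 1) whether the greedy designs beat Monte Carlo; 2) when they attain the optimal rate; 3) how they behave when the kernel is misspecified.

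The third aspect is motivated by the analysis of misspecified kriging by Tuo and Wang (2020), who study a method built from one kernel in the space of a rougher kernel. A similar change of kernel is the key step for herding even when nothing is misspecified. Section 2 formulates the problem, and Section 3 states the results. Section 4 discusses the main tool, and Section 5 lists what remains open. The proofs are in Section 6.

### 1.1 Summary of our results

Let $\nu$ be the smoothness of the imposed kernel and $\nu_0$ that of the true process. Put $\tau=\min(\nu,1)$ if $\nu\ne1$, and let $\tau$ be any number in $(0,1)$ if $\nu=1$.

| Design and region | Case | Upper rate | Lower rate |
|---|---|---|---|
| Herding, manifold | general kernel | $o(n^{-1/2})$ | |
| | $\nu_0=\nu$ | $n^{-\frac12-\frac{\tau}{2(\nu+d+\tau)}}$ | $n^{-\frac12-\frac\nu d}$ |
| Herding, manifold, $\nu<1$, averaged over $n$ | $\nu_0<d$ | $n^{-\frac12-\frac{\nu_0}{2d}}$ | $n^{-\frac12-\frac{\nu_0}d}$ |
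| | Hölder class $C^\alpha$, $\alpha\neq d$ | $n^{-\min(\alpha/d,1)}$ | same |
| Herding, $d=1$, $\nu=\frac12$ | $\nu_0<\frac12$ | $n^{-\frac12-\nu_0}$ | same |
| | $\nu_0=\frac12$ | $n^{-1}\sqrt{\log n}$ | same† |
| | $\nu_0>\frac12$ | $n^{-1}$ | same† |
| | discrepancy | $n^{-1}\log n$ | same† |
| SBQ, region in $\mathbb R^d$ | $\nu_0=\nu$ | $n^{-\frac12-\frac\nu d}$ | same |

*Table 1: Rates of the integration error. The upper rates are the contribution of this work. The lower rates are classical and are stated for the uniform target. A dagger marks a bound that holds for infinitely many $n$, for every equally weighted sequence.*

### 1.2 Comparison with related areas

#### 1.2.1 Kernel quadrature

For infinite-dimensional spaces, the best general guarantee known to us for herding and for SBQ is $O(n^{-1/2})$. See Bach et al. (2012), Santin, Karvonen and Haasdonk (2022) and Pronzato (2023). Mahsereci and Karvonen (2026) give a recent account of Bayesian quadrature.

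Faster rates are known for other algorithms. These include kernel thinning (Dwivedi and Mackey, 2024), selection by the pointwise variance (Kanagawa and Hennig, 2019), and the orthogonal greedy algorithm (Li and Siegel, 2024). In the terminology of kernel interpolation, SBQ is the $f/P$-greedy rule, which is the endpoint at which the estimates of Wenzel, Santin and Haasdonk (2023) no longer improve with the smoothness.

#### 1.2.2 Greedy sequences in discrepancy theory

Herding also appears as greedy energy minimization. Steinerberger (2020), Brown and Steinerberger (2020) and Kritzinger (2022) observed that such sequences on the circle and the interval seem to have optimal discrepancy. Pausinger (2021) confirmed this on the circle for a single starting point, where the sequence is of van der Corput type.

For Kritzinger's sequence, the discrepancy bounds known to us do not go below $n^{-1/2}$. Steinerberger (2024) passed the square-root barrier for an integrated discrepancy along a subsequence. On the sphere, Bilyk, Mastrianni, Matzke and Steinerberger (2023) proved the rate $n^{-1/2}$ for the greedy $L_2$ cap discrepancy and observed much faster decay numerically.

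#### 1.2.3 Misspecified kriging and scattered data approximation

Tuo and Wang (2020) combine the duality between Gaussian variances and worst-case errors with the escape theorem of Narcowich, Ward and Wendland (2006). Kanagawa, Sriperumbudur and Fukumizu (2020) treat misspecified quadrature. These results take properties of the design, such as its fill and separation distances, as given. Here the design is produced by the algorithm, and no such property is available in advance.

For SBQ we use an idea of Krieg and Sonnleitner (2024): the integration error is governed by all the holes in a design together, and not by the largest one.

## 2 Problem formulation

### 2.1 Background

Let $\mu$ be a probability measure with density $w$ on a compact set $\Omega$. For a continuous positive semi-definite kernel $K$ and a finite signed measure $\xi$, write
$$K\xi(x)=\int K(x,y)\,\xi(dy),\qquad \|\xi\|_K^2=\iint K\,d\xi\,d\xi .$$
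Let $Z$ be a zero-mean Gaussian process with covariance $\Psi$, and let $\mathcal N_\Psi$ be its reproducing kernel Hilbert space. The duality mentioned above reads
$$\mathbb E\Big(\int Z\,d\xi\Big)^2=\|\xi\|_\Psi^2=\sup_{\|f\|_{\mathcal N_\Psi}\le1}\Big(\int f\,d\xi\Big)^2. \tag{1}$$
The error of a rule $Q_n=\sum_{i\le n}\beta_i\delta_{x_i}$ is $e_n(\Psi)=\|Q_n-\mu\|_\Psi$, also called the maximum mean discrepancy. The rule is built from an imposed kernel $\Phi$, which may differ from $\Psi$. Both designs start from $n_0\ge0$ arbitrary nodes.

**Kernel herding.** Fix $\epsilon\in\{0,1\}$. The weights are $1/n$, and for $n\ge n_0$,
$$\xi_n=\sum_{i\le n}\delta_{x_i}-n\mu,\qquad V_n=\Phi(\xi_n-\epsilon\mu),\qquad x_{n+1}\in\arg\min_\Omega V_n. \tag{2}$$
Thus $e_n(\Psi)=\|\xi_n\|_\Psi/n$. The choice $\epsilon=0$ is the original rule. If $\Phi(x,x)$ is constant, the choice $\epsilon=1$ minimizes $e_{n+1}(\Phi)$ at each step. Ties are broken arbitrarily.

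**Sequential Bayesian quadrature.** For a finite set $X$, let
$$E(X)=\min_\beta\Big\|\mu-\sum_{x\in X}\beta_x\delta_x\Big\|_\Phi^2 .$$
SBQ uses the minimizing weights. With $X_n=\{x_1,\dots,x_n\}$ and a fixed $\gamma\in(0,1]$, it selects any $x_{n+1}\in\Omega$ such that
$$E(X_n)-E(X_{n+1})\ge\gamma\sup_{x\in\Omega}\{E(X_n)-E(X_n\cup\{x\})\}. \tag{3}$$
The usual rule has $\gamma=1$. Smaller values allow inexact optimization, and cover the case in which the supremum is not attained.

### 2.2 Notation and conditions

The letters $c,C$ denote positive constants. They may depend on the region, the target, the kernels, the fixed parameters and $n_0$, but not on the sample size. We always take $n,N\ge\max(n_0,2)$ in the theorems. Each theorem states which conditions it uses.

**Condition 1.** The region $\Omega$ is a smooth, compact, connected Riemannian manifold of dimension $d$ without boundary, and $dx$ is its normalized volume. The density $w$ is positive and $C^2$. The functions $\varphi_j$ form an orthonormal eigenbasis of $-\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. The imposed kernel is a uniformly convergent series
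$$\Phi(x,y)=\sum_{j\ge0}\kappa_j\varphi_j(x)\varphi_j(y),\qquad \kappa_0\ge0,\quad \kappa_j>0\ \ (j\ge1).$$

**Condition 2.** The kernel $\Psi$ has the same form, with coefficients $\psi_j$. For some $\nu,\nu_0>0$ and all $j\ge1$, we have $\kappa_j\asymp\lambda_j^{-\nu-d/2}$ and $\psi_j\asymp\lambda_j^{-\nu_0-d/2}$.

**Condition 3.** For $j\ge1$, $1/\kappa_j$ equals a fixed finite sum $\sum_i a_i(\theta+\lambda_j)^{s_i}$, where $\theta>0$ and $0\le s_i\le\nu+d/2$.

Condition 1 covers periodic Gaussian and Korobov kernels on the torus. Conditions 2 and 3 hold for the Whittle–Matérn kernel, which has $\kappa_j=(\theta+\lambda_j)^{-\nu-d/2}$.

**Condition 4.** The region $\Omega\subset\mathbb R^d$ is compact. Every point of $\Omega$ is the apex of a cone in $\Omega$ with a fixed angle and a fixed radius $R_0\le1$. The density $w$ lies between two positive constants on $\Omega$. The kernels $\Phi$ and $\Psi$ are stationary, with spectral densities comparable to $(1+\|\omega\|^2)^{-\nu-d/2}$ and $(1+\|\omega\|^2)^{-\nu_0-d/2}$.

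**Condition 5.** The density $w$ is bounded, and one of the following holds:

- (a) $\Omega=[0,1]$ and $\Phi(x,y)=1-|x-y|/2$;
- (b) $\Omega=[0,1]$ and $\Phi(x,y)=e^{-\theta|x-y|}/(2\theta)$, with $\theta>0$;
- (c) $\Omega=\mathbb R/\mathbb Z$ and $\Phi(x,y)=\frac12(v^2-v+\frac16)$, where $v$ is the fractional part of $x-y$.

The true kernel $\Psi$ is as in Condition 4 in cases (a) and (b), and as in Condition 2 in case (c).

## 3 Main results

### 3.1 Bounds for kernel herding

The first theorem shows that herding beats Monte Carlo.

**Theorem 3.1.** *Under Condition 1, herding satisfies $\sqrt n\,e_n(\Phi)\to0$. If Condition 2 also holds and $\nu-\tau<\nu_0\le\nu$, then*
$$e_n(\Psi)\le C\,n^{-\frac12-\frac{\nu_0-\nu+\tau}{2(\nu+d+\tau)}}.$$

For $\nu\le1$ the theorem covers every $\nu_0\in(0,\nu]$. If $\nu_0>\nu$, the bound for $\nu_0=\nu$ still applies, because then $\psi_j\le C\kappa_j$ for $j\ge 1$.

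For rough kernels we obtain better rates on average over the sample size. Let $C^\alpha$ be the Hölder space of order $\alpha>0$, and put
$$e_n(C^\alpha)=\sup_{\|f\|_{C^\alpha}\le1}\Big|\frac1n\sum_{i\le n}f(x_i)-\int f\,d\mu\Big|.$$

**Theorem 3.2.** *Suppose that Conditions 1–3 hold with $\nu<1$. Then herding satisfies*
$$\frac1N\sum_{n=N}^{2N-1}e_n(C^\alpha)\le C\begin{cases}N^{-\alpha/d},&\alpha<d,\\ N^{-1}\log N,&\alpha=d,\\ N^{-1},&\alpha>d,\end{cases}$$
*and*
$$\frac1N\sum_{n=N}^{2N-1}e_n(\Psi)\le C\begin{cases}N^{-\frac12-\frac{\nu_0}{2d}},&\nu_0<d,\\ N^{-1}\log N,&\nu_0=d,\\ N^{-1},&\nu_0>d.\end{cases}$$

In one dimension we obtain sharp bounds for every $n$.

**Theorem 3.3.** *Under Condition 5, herding satisfies $|\xi_n(I)|\le C\log n$ for all intervals $I$, and*
$$e_n(\Psi)\le C\begin{cases}n^{-\frac12-\nu_0},&\nu_0<1/2,\\ n^{-1}\sqrt{\log n},&\nu_0=1/2,\\ n^{-1},&\nu_0>1/2.\end{cases}$$

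**Remark 1 (lower bounds).** Let $\mu$ be uniform. No rule with $n$ nodes improves on $n^{-\alpha/d}$ for $C^\alpha$, or on $n^{-1/2-\nu_0/d}$ for $\Psi$ (Novak, 1988; Brandolini et al., 2014). No equally weighted sequence improves on $n^{-1}$ at two consecutive sample sizes, because $\xi_{n+1}-\xi_n=\delta_{x_{n+1}}-\mu$ has norm bounded below. The factors $\log n$ and $\sqrt{\log n}$ in Theorem 3.3 are necessary for infinitely many $n$, by Schmidt (1972) and Proinov (1986) respectively. Hence Theorem 3.3 is sharp, and so is the first bound of Theorem 3.2 when $\alpha\ne d$.

### 3.2 Upper and lower bounds for sequential Bayesian quadrature

**Theorem 3.4.** *Under Condition 4, SBQ satisfies*
$$e_n(\Phi)\le C\,n^{-\frac12-\frac\nu d},$$
*and the same bound holds for $e_n(\Psi)$ if $\nu_0\ge\nu$. Conversely, every rule with $n$ nodes has $e_n(\Psi)\ge c\,n^{-1/2-\nu_0/d}$.*

The lower bound is classical. We include it because it comes out of the same proof.

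### 3.3 Two examples

**Example 1.** Kritzinger's sequence chooses $x_{n+1}$ to minimize the $L_2$ discrepancy of the first $n+1$ points in $[0,1]$. For a measure of total mass zero, the kernel in Condition 5(a) gives
$$\|\xi\|_\Phi^2=\int_0^1\xi([0,u))^2\,du.$$
So this sequence is herding with $\epsilon=1$ and uniform $\mu$. By (1) and the Poincaré inequality, this norm is equivalent to $\|\xi\|_\Psi$ with $\nu_0=1/2$. Theorem 3.3 therefore gives star discrepancy $O(n^{-1}\log n)$ and $L_2$ discrepancy $O(n^{-1}\sqrt{\log n})$, for any starting points.

**Example 2.** On the sphere $\mathbb S^d$ with $d\ge2$, choose each point to maximize the sum of its distances to the earlier points. This is herding with uniform $\mu$ and $\Phi(x,y)=2-\|x-y\|$.

The coefficient of degree $\ell\ge1$ is proportional to $\Gamma(\ell-\frac12)/\Gamma(\ell+d+\frac12)$, and $e_n(\Phi)$ is a constant multiple of the $L_2$ cap discrepancy (Brauchart et al., 2014). The reciprocal of the coefficient is a polynomial of degree $d+1$ in $(\lambda+(d-1)^2/4)^{1/2}$, where $\lambda=\ell(\ell+d-1)$. Thus Conditions 1–3 hold with $\nu=1/2$. The $L_2$ cap discrepancy is $O(n^{-1/2-1/(4d+4)})$ for all $n$, and $O(n^{-1/2-1/(4d)})$ on average.

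## 4 Discussion on a major mathematical tool

The bound of Tuo and Wang (2020) for an oversmoothed kernel rests on two steps. By (1), the error for a rough process is a worst-case error over a rough space. A function in that space is then split into a band-limited part and a remainder, at a frequency set by the separation distance.

Our argument for herding has two similar steps. In place of a separation distance, we use the fact that each new node is a global minimizer of $V_n$.

Assume Condition 1, and let $T_t=e^{t\Delta}$ be the heat semigroup. Define the high-frequency kernel
$$\Phi_t(x,y)=\sum_j\kappa_j(1-e^{-t\lambda_j})\varphi_j(x)\varphi_j(y),$$
and put
$$b(t)=t+\sup_x\Phi_t(x,x),\qquad W_n=V_n-\min V_n\ge0 .$$

**Lemma 4.1.** *Under Condition 1, for all $t>0$ and $N\ge n_0$,*
$$\|\xi_N\|_{\Phi_t}^2+\sum_{n=n_0}^{N-1}T_tW_n(x_{n+1})\le CN\,b(t).$$

The lemma says that nodes selected with $\Phi$ obey a Monte Carlo bound for every $\Phi_t$, although the algorithm never sees these kernels. The reason is that averaging cannot lower a minimum.

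Since $b(t)\to0$, the high frequencies contribute only a small multiple of $N$ to $\|\xi_N\|_\Phi^2$. The low frequencies are controlled by $\|W_N\|_1$, which is bounded whenever $\|\xi_N\|_\Phi$ is about to increase. This gives Theorem 3.1. The sum in the lemma measures how flat $V_n$ is near each new node, and it gives Theorem 3.2.

Heat smoothing of an energy is a familiar device in discrepancy theory. What we add is that the high-frequency energy satisfies its own descent inequality along the greedy sequence.

The other two theorems use the kriging predictor directly. Theorem 3.3 follows from an induction on the kriging residual of $V_n$. Theorem 3.4 follows from a local version of the power function estimate.

## 5 Concluding remarks

The results support both greedy designs. SBQ loses only a constant factor against the best possible nodes. Herding gains over random sampling in spite of its equal weights, and with a rough kernel it adapts to integrands that are rougher or smoother than the kernel assumes.

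Several questions remain open.

- For herding with $d\ge2$, we do not obtain the optimal exponent of $e_n(\Phi)$.
- Theorem 3.2 is proved only on average over $n$.
- Lemma 4.1 requires $\Phi$ to commute with the heat semigroup. It does not cover a stationary kernel restricted to a region with boundary in dimension two or higher.
- We do not treat SBQ with an oversmoothed kernel, since we have no lower bound on the separation of its nodes.

## 6 Proofs

Section 6.1 treats herding on manifolds, Section 6.2 treats herding in one dimension, and Section 6.3 treats SBQ.

### 6.1 Herding on a closed manifold

Put $c_j(n)=\int\varphi_j\,d\xi_n$, so that $c_0(n)=0$ and $\|\xi_n\|_\Phi^2=\sum_j\kappa_jc_j(n)^2$. Put $F_n=\int W_n\,d\mu$. Since $w$ is bounded below, $\|W_n\|_1\le CF_n$.

Let $h_u$ be the heat kernel. We use the standard Gaussian estimates (Li and Yau, 1986; Davies, 1997). For $u$ in a bounded interval and fixed $k\ge0$,
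$$|\partial_u^kh_u(x,y)|\le Cu^{-k-d/2}e^{-c\,\mathrm{dist}(x,y)^2/u},\qquad h_u(x,y)\ge cu^{-d/2}e^{-C\,\mathrm{dist}(x,y)^2/u}.$$
For $u\ge1$, each $\partial_u^kh_u$ is bounded. Consequently there is a constant $A\ge1$ such that
$$|\partial_u^kh_u|\le Cu^{-k}h_{Au},\qquad 0<u\le2. \tag{4}$$
Also, $\sum_{\lambda_j\le R^2}\varphi_j(x)^2\le e\,h_{R^{-2}}(x,x)\le CR^d$ for $R\ge1$. By Minkowski's inequality,
$$\sum_{\lambda_j\le R^2}\Big(\int f\varphi_j\,dx\Big)^2\le CR^d\|f\|_1^2. \tag{5}$$

Under Condition 1, uniform convergence gives $b(t)\to0$ as $t\to0$. Under Condition 2, summing over dyadic ranges of eigenvalues gives, for bounded $t$,
$$b(t)\le t+C\sum_{k\ge0}4^{-k\nu}\min(1,4^kt)\le Ct^\tau. \tag{6}$$

#### 6.1.1 Proof of Lemma 4.1

Let $K$ be a continuous positive semi-definite kernel and $K^*=\sup_xK(x,x)$. Expand the square in $\xi_{n+1}=\xi_n+\delta_{x_{n+1}}-\mu$ and use $|K|\le K^*$. This gives
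$$\|\xi_{n+1}\|_K^2-\|\xi_n\|_K^2\le2\int K(\xi_n-\epsilon\mu)\,d(\delta_{x_{n+1}}-\mu)+8K^*. \tag{7}$$

First take $K=\Phi$. The integral equals $-F_n$, because $W_n(x_{n+1})=0$. With $C_0=4\Phi^*$,
$$\|\xi_{n+1}\|_\Phi^2-\|\xi_n\|_\Phi^2\le2(C_0-F_n). \tag{8}$$
Summation yields
$$\|\xi_N\|_\Phi^2+\sum_{n=n_0}^{N-1}F_n\le CN. \tag{9}$$

Next take $K=\Phi_t$. We have $\Phi_t(\xi_n-\epsilon\mu)=(I-T_t)V_n=(I-T_t)W_n$. Since $T_t$ is symmetric, the integral in (7) equals
$$-T_tW_n(x_{n+1})+\int W_n\,(T_tw-w)\,dx .$$
The second term is at most $t\|\Delta w\|_\infty\|W_n\|_1\le CtF_n$. Sum over $n$, and use (9) together with $\|\xi_{n_0}\|_{\Phi_t}^2\le4n_0^2\Phi_t^*$. This proves the lemma. ∎

#### 6.1.2 Proof of Theorem 3.1

**Step 1: high frequencies.** Let $R\ge1$. The terms $T_tW_n(x_{n+1})$ are nonnegative. So Lemma 4.1 with $t=R^{-2}$ gives
$$\sum_{\lambda_j>R^2}\kappa_jc_j(n)^2\le Cn\,b(R^{-2}). \tag{10}$$

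**Step 2: low frequencies.** For $j\ge1$,
$$\int W_m\varphi_j\,dx=\kappa_j\Big(c_j(m)-\epsilon\int\varphi_j\,d\mu\Big).$$
If $F_m\le C_0$, then (5) implies
$$\sum_{\lambda_j\le R^2}\kappa_jc_j(m)^2\le C+CR^d\max_{0<\lambda_j\le R^2}\kappa_j^{-1}=:L(R).$$

**Step 3: all sample sizes.** Let $m$ be the last index in $[n_0,n]$ with $F_m\le C_0$. By (8), $\|\xi_n\|_\Phi^2\le\|\xi_m\|_\Phi^2+2C_0$. If there is no such index, (8) gives $\|\xi_n\|_\Phi\le\|\xi_{n_0}\|_\Phi$. In both cases,
$$\|\xi_n\|_\Phi^2\le Cn\,b(R^{-2})+CL(R).$$
Divide by $n$, let $n\to\infty$, and then let $R\to\infty$. This proves the first assertion.

Under Condition 2 we have $L(R)\le CR^{2\nu+2d}$. Choose $R=n^{1/(2(\nu+d+\tau))}$. By (6), $\|\xi_n\|_\Phi^2\le CnR^{-2\tau}$.

**Step 4: change of kernel.** We have $\psi_j\le C\lambda_j^{\nu-\nu_0}\kappa_j$ for $j\ge1$. Use Step 3 for $\lambda_j\le R^2$, and use (10) on each dyadic range above it. Then
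$$\|\xi_n\|_\Psi^2\le Cn\sum_{k\ge0}(2^kR)^{2(\nu-\nu_0-\tau)}\le CnR^{2(\nu-\nu_0-\tau)},$$
because $\nu-\nu_0<\tau$. This is the second assertion. ∎

#### 6.1.3 Proof of Theorem 3.2

Here $\tau=\nu$. By (6), (9) and (10), summing over dyadic ranges,
$$\sum_{\lambda_j\le R^2}c_j(n)^2\le CnR^d,\qquad R\ge1. \tag{11}$$
Fix $t\in(0,1]$ and let $B_n=T_t\xi_n$. The main step is to prove
$$\sum_{n=n_0}^{N-1}\|B_n\|_1\le CNt^{-d/2}. \tag{12}$$
We first bound $|B_n|$ near the new node, and then pass from the nodes to the whole region.

**Step 1: near the new node.** Let $\mathcal A=\theta-\Delta$ and $s=\nu+d/2$. By Condition 3,
$$B_n=\sum_ia_i\,\mathcal A^{s_i}T_t\Big(W_n-\int W_n\,dx\Big)+\epsilon(T_tw-1).$$
For an integer $k>s$, the spectral theorem gives
$$\mathcal A^{s_i}T_t=\frac1{\Gamma(k-s_i)}\int_0^\infty v^{k-s_i-1}e^{-\theta v}\mathcal A^kT_{t+v}\,dv .$$
The kernel of $\mathcal A^kT_u$ is $(\theta-\partial_u)^kh_u$. We bound it by (4) when $v\le1$, and by a constant when $v>1$. Since $W_n\ge0$,
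$$|B_n|\le C\int_0^1v^{k-s-1}(t+v)^{-k}\,T_{A(t+v)}W_n\,dv+C(1+F_n).$$
Apply $T_t$, evaluate at $x_{n+1}$, and sum over $n$. By Lemma 4.1, (6) and (9),
$$\sum_{n=n_0}^{N-1}T_t|B_n|(x_{n+1})\le CN\int_0^\infty v^{k-s-1}(t+v)^{\nu-k}\,dv+CN\le CNt^{-d/2}. \tag{13}$$
The integral converges because $\nu<s<k$.

**Step 2: the whole region.** Let $J_n=\frac12\int B_n|B_n|\,dx$. The function $v|v|/2$ has derivative $|v|$, which is 1-Lipschitz. Moreover,
$$B_{n+1}-B_n=h_t(x_{n+1},\cdot)-T_tw,$$
and this function has squared $L_2$ norm at most $Ct^{-d/2}$. Therefore
$$J_{n+1}-J_n\le T_t|B_n|(x_{n+1})-(\min w)\|B_n\|_1+Ct^{-d/2}.$$
By (11), $|J_n|\le\frac12\sum_je^{-2t\lambda_j}c_j(n)^2\le Cnt^{-d/2}$. Summing the last display and using (13) proves (12).

**Step 3: Hölder classes.** Let $\|f\|_{C^\alpha}\le1$, and take an integer $k>\alpha/2$. Mollification in charts gives $f=f_1+f_2$, where $\|f_1\|_\infty\le Ct^{\alpha/2}$ and $\|f_2\|_{C^{2k}}\le Ct^{\alpha/2-k}$. By (4), it follows that $\|\Delta^kT_tf\|_\infty\le Ct^{\alpha/2-k}$.

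Taylor's formula for $t\mapsto T_tf$ reads
$$f=\sum_{i<k}\frac{(-\Delta)^iT_1f}{i!}+\frac1{(k-1)!}\int_0^1t^{k-1}(-\Delta)^kT_tf\,dt .$$
Integrate against $\xi_n$, and move half of each semigroup onto $\xi_n$. We obtain
$$n\,e_n(C^\alpha)\le C\|T_{1/2}\xi_n\|_1+C\int_0^1t^{\alpha/2}\|T_{t/2}\xi_n\|_1\,\frac{dt}t .$$
Now use (12), with $2N$ in place of $N$, and the trivial bound $\|T_t\xi_n\|_1\le2n$. The average of the right side over $N\le n<2N$ is at most
$$C+C\int_0^1t^{\alpha/2}\min(t^{-d/2},N)\,\frac{dt}t .$$
Evaluating this integral and dividing by $N$ gives the first assertion.

**Step 4: Gaussian processes.** Let $R$ range over $1,2,4,\dots$. Apply (11), and apply (5) to $T_{R^{-2}}\xi_n$. Then
$$\|\xi_n\|_\Psi\le C\sum_RR^{-\nu_0-d/2}\Big(\sum_{\lambda_j\le R^2}c_j(n)^2\Big)^{1/2}\le C\sum_RR^{-\nu_0}\min\big(\sqrt n,\|T_{R^{-2}}\xi_n\|_1\big).$$
By (12), the average over $N\le n<2N$ is at most $C\sum_RR^{-\nu_0}\min(\sqrt N,R^d)$. This gives the second assertion. ∎

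### 6.2 Herding in one dimension

Extend $V_n$ to $\mathbb R$, by the formula for $\Phi$ in cases (a) and (b), and periodically in case (c). In case (c), extend the measures periodically as well. Let $\vartheta=\theta$ in case (b) and $\vartheta=0$ otherwise, and put $\mathcal D=-d^2/dx^2+\vartheta^2$. Differentiating the kernel gives
$$\mathcal DV_n=\xi_n+g\,dx, \tag{14}$$
where $g$ is a bounded function that does not depend on $n$.

The node $x_{n+1}$ minimizes $V_n$ over all of $\mathbb R$. This is clear in case (c). In case (a), $V_n'=-\epsilon/2$ to the left of $\Omega$ and $V_n'=\epsilon/2$ to the right.

In case (b), the positive measure $m=\theta(\delta_0+\delta_1)+\theta^2dx$ on $[0,1]$ satisfies $\Phi m=1$ there. Hence $\int V_n\,dm=-\epsilon$, and so $\min_\Omega V_n\le0$. Outside $\Omega$, the function $V_n$ moves monotonically from its boundary values to zero, so it does not fall below this minimum.

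#### 6.2.1 An invariant for the kriging residual

For $a<b\le a+1$, let $\mathcal I_{ab}V$ be the solution of $\mathcal Df=0$ that agrees with $V$ at $a$ and $b$. This is the two-point kriging predictor of Brownian motion or of the Ornstein–Uhlenbeck process. Its weights are nonnegative. Their sum is one if $\vartheta=0$, and at most one otherwise.

The residual is
$$\mathcal R_{ab}V(y)=V(y)-\mathcal I_{ab}V(y)=\int_{(a,b)}G_{ab}(y,x)\,\mathcal DV(dx),$$
where $G_{ab}$ is the Dirichlet Green function of $\mathcal D$. The maximum principle gives $0\le G_{ab}\le G^0_{ab}$, where $G_{ab}^0$ is symmetric and
$$G^0_{ab}(y,x)=\frac{(y-a)(b-x)}{b-a},\qquad y\le x .$$
For $a<y<b$, define
$$H(a,y,b)=(y-a)\log\frac{b-a}{y-a}+(b-y)\log\frac{b-a}{b-y}.$$
The function $v\log(1+c/v)$ is increasing in $v$, and $\log v\ge1-1/v$. Hence, for $y<x<b$,
$$H(a,y,b)-H(a,y,x)\ge(y-a)\log\frac{b-a}{x-a}\ge G^0_{ab}(y,x). \tag{15}$$
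We also have $G^0_{ab}(y,y)\le H(a,y,b)\le1$.

**Lemma 6.1.** *Let $K=\max(1,n_0+\|g\|_\infty)$. For all $n\ge n_0$ and all $a<y<b\le a+1$,*
$$\mathcal R_{ab}V_n(y)\le K\,H(a,y,b).$$

*Proof.* For $n=n_0$, (14) gives $\mathcal R_{ab}V_n(y)\le KG^0_{ab}(y,y)$, which suffices.

Suppose that the claim holds for $n$. We have $\mathcal D(V_{n+1}-V_n)=\delta_{x_{n+1}}-\mu$, and $\mu\ge0$. So the residual cannot increase unless $(a,b)$ contains the new node. In case (c) it contains at most one periodic copy. Call this point $x$. Then
$$\mathcal R_{ab}V_{n+1}(y)\le\mathcal R_{ab}V_n(y)+G^0_{ab}(y,x). \tag{16}$$

The value $V_n(x)$ is the global minimum, and it is nonpositive when $\vartheta>0$. Therefore
$$V_n(x)\le\mathcal I_{ab}V_n(x).$$
If $x=y$, then $\mathcal R_{ab}V_n(y)\le0$, and (16) gives the claim.

Otherwise we may assume by symmetry that $x>y$. The functions $\mathcal I_{ax}V_n$ and $\mathcal I_{ab}V_n$ solve the same equation, agree at $a$, and are ordered at $x$. Hence $\mathcal I_{ax}V_n(y)\le\mathcal I_{ab}V_n(y)$, and
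$$\mathcal R_{ab}V_n(y)\le\mathcal R_{ax}V_n(y)\le KH(a,y,x).$$
Now (15) and (16) complete the induction. ∎

#### 6.2.2 Proof of Theorem 3.3

**Step 1: tent functions.** Write $\mathcal R=\mathcal R_{ab}V_n$. This function vanishes at $a$ and $b$, and $-\mathcal R''=\xi_n+(g-\vartheta^2\mathcal R)\,dx$ on $(a,b)$. By Lemma 6.1, $\mathcal R\le K$. Hence
$$\int G^0_{ab}(y,x)\,\xi_n(dx)=\mathcal R(y)+\int G^0_{ab}(y,x)(\vartheta^2\mathcal R-g)(x)\,dx\le CH(a,y,b).$$
Let $\Lambda_{ayb}=G^0_{ab}(y,\cdot)/G^0_{ab}(y,y)$ be the tent of height one on $[a,b]$ with apex $y$. Dividing the last display by $G^0_{ab}(y,y)$ gives
$$\int\Lambda_{ayb}\,d\xi_n\le C\log\frac{b-a}{\min(y-a,b-y)}. \tag{17}$$

From now on we regard $\xi_n$ as a measure on $\mathbb R/\ell\mathbb Z$, with $\ell=2$ in cases (a) and (b), and $\ell=1$ in case (c). This does not affect (17), which concerns tents of width at most one.

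Let $M\ge4$ be an integer and $r=1/M$. Put
$$\Lambda_r(x)=(1-|x|/r)_+,\qquad A_r(y)=\int\Lambda_r(x-y)\,\xi_n(dx).$$
Fix $y$, and let $a_i=A_r(y+ir)$ for $i\in\mathbb Z/\ell M\mathbb Z$. The corresponding tents form a partition of unity, so $\sum_ia_i=0$.

The sum of $k\le M-1$ consecutive tents is a trapezoid on an interval $[a,b]$ of length $(k+1)r$. It equals $\frac k{k+1}(\Lambda_{a,a+r,b}+\Lambda_{a,b-r,b})$, so (17) applies to it. A longer run splits into at most three such runs. Therefore,
$$\text{the sum of any }k\le\ell M\text{ consecutive }a_i\text{ is at most }L_k:=C_1\log(k+1). \tag{18}$$

**Step 2: discrepancy.** Take $M=\max(n,4)$. For an arc $I$, let $f$ be the sum of the tents whose supports meet $I$. Then $f\ge1_I$ and $\int f\,d\mu\le\mu(I)+Cr$. By (18), $\xi_n(I)\le C\log n$. The complement of $I$ is also an arc, and $\xi_n$ has total mass zero. Hence $|\xi_n(I)|\le C\log n$.

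**Step 3: a mean square bound.** Fix $k\le\ell M$, and let $J=\{i:a_i<-2L_k\}$. Divide the indices into $\lceil\ell M/k\rceil$ runs of length at most $k$, and delete $J$. At most $\lceil\ell M/k\rceil+|J|$ runs remain. By (18),
$$0=\sum_ia_i\le-2L_k|J|+L_k\big(\lceil\ell M/k\rceil+|J|\big).$$
Thus $|J|\le2\ell M/k$.

Moreover, (18) and $\sum_ia_i=0$ give $-L_{\ell M}\le a_i\le L_1$ for every $i$. Summing over dyadic $k$ yields $\sum_ia_i^2\le CM$. Integrating over $y\in[0,r]$ gives $\int A_r^2\le C$.

If $r\le1/n$, then $-nr\|w\|_\infty\le A_r\le L_1$, so $|A_r|\le C$. Since $\int|A_r|\le2nr$, we obtain in all cases
$$\int A_r^2\le C\min(1,nr).$$

**Step 4: change of kernel.** The Fourier transform of $\Lambda_r$ is at least $r/2$ for $|\omega|\le1/r$. We apply Plancherel's theorem, on $\mathbb R$ in cases (a) and (b), and on the circle in case (c). For $R=4,8,16,\dots$, it gives
$$\int_{|\omega|\le R}|\hat\xi_n(\omega)|^2\,d\omega\le C\min(R^2,nR),$$
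where the integral is a sum in case (c). Consequently,
$$\|\xi_n\|_\Psi^2\le C\sum_RR^{-2\nu_0-1}\min(R^2,nR).$$
The right side is of order $n^{1-2\nu_0}$, $\log n$ or $1$ when $\nu_0$ is below, equal to or above $1/2$, respectively. ∎

### 6.3 Sequential Bayesian quadrature

Let $Y$ be a zero-mean Gaussian process with covariance $\Phi$. Conditionally on its values on $X$, let

- $P_X(x)^2$ be the variance of $Y(x)$, so that $P_X$ is the power function;
- $r_X(x)$ be the covariance of $Y(x)$ and $\int Y\,d\mu$.

Then $E(X)$ is the conditional variance of $\int Y\,d\mu$, and $E(X)=\int r_X\,d\mu$. For $x\notin X$, adding the node $x$ lowers $E(X)$ by $r_X(x)^2/P_X(x)^2$. If $\delta(X)$ denotes the supremum of these reductions, it follows that
$$E(X)\le\delta(X)^{1/2}\int P_X\,d\mu. \tag{19}$$

#### 6.3.1 An upper bound of the power function

**Lemma 6.2.** *Under Condition 4, every finite set $X\subset\Omega$ satisfies*
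$$\int P_X\,d\mu\le C\,E(X)^{\nu/(2\nu+d)}.$$

*Proof.* **Step 1.** Let $m=\lfloor\nu\rfloor$. In the interior of a cone of unit radius with the given angle, fix a set that is unisolvent for polynomials of degree at most $m$. By continuity, there is an $\eta\in(0,1)$ with two properties:

- the balls of radius $\eta$ around these points lie in the cone;
- every choice of one point from each ball is unisolvent, and its interpolation weights at the apex are uniformly bounded.

Let $x\in\Omega$ and $\rho\le R_0$. Scale this configuration by $\rho$, and place it in the cone at $x$. Suppose that each of the balls contains a node $z_i$, and let $u_i$ be the corresponding weights. Taylor's theorem gives
$$\Big|e^{\mathrm i\omega^Tx}-\sum_iu_ie^{\mathrm i\omega^Tz_i}\Big|\le C\min(1,\rho\|\omega\|)^{m+1}.$$
Kriging is the best linear predictor, so
$$P_X(x)^2\le C\int\min(1,\rho\|\omega\|)^{2m+2}\|\omega\|^{-2\nu-d}\,d\omega\le C_2^2\rho^{2\nu}.$$
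We enlarge $C_2$ so that $C_2R_0^\nu\ge\sup_xP_X(x)$ for every $X$.

Let $N(\rho)$ be the largest number of disjoint open balls of radius $\eta\rho$ that lie in $\Omega$ and contain no node. Fix such a family. If $P_X(x)>C_2\rho^\nu$, then one of the balls in the cone at $x$ contains no node. By maximality, that ball meets a member of the family. Hence $x$ lies within $3\rho$ of one of the $N(\rho)$ centers, and
$$\mu\{P_X>C_2\rho^\nu\}\le CN(\rho)\rho^d. \tag{20}$$

**Step 2.** Place a scaled copy of a fixed smooth nonnegative bump in each ball of the family, and let $f$ be the sum. Then $f$ vanishes on $X$, and $\int f\,d\mu\ge cN(\rho)\rho^d$.

The norm of $\mathcal N_\Phi$ is equivalent to the Sobolev norm of order $\nu+d/2$ (Wendland, 2004, Chapter 10). The supports are disjoint, so $\|f\|_{H^k}^2\le CN(\rho)\rho^{d-2k}$ for integers $k\ge0$. By interpolation, $\|f\|_{\mathcal N_\Phi}^2\le CN(\rho)\rho^{-2\nu}$. Now (1) gives
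$$E(X)\ge cN(\rho)\rho^{2\nu+2d}. \tag{21}$$

**Step 3.** Put $q=(2\nu+d)/\nu>1$. By (20), (21) and the choice of $C_2$,
$$\mu\{P_X>v\}\le CE(X)v^{-q}\qquad\text{for all }v>0.$$
Integrating $\min\{1,CE(X)v^{-q}\}$ over $v$ gives $\int P_X\,d\mu\le CE(X)^{1/q}$. ∎

#### 6.3.2 Proof of Theorem 3.4

Write $E_n=E(X_n)=e_n(\Phi)^2$ and $a=d/(2\nu+d)$. By (21), $E_n>0$. Combining (3), (19) and Lemma 6.2 gives
$$E_{n+1}\le E_n-cE_n^{1+a}.$$
Since $v\mapsto v^{-a}$ is convex, this implies $E_{n+1}^{-a}\ge E_n^{-a}+ac$. Hence $E_n\le Cn^{-1/a}=Cn^{-1-2\nu/d}$.

If $\nu_0\ge\nu$, the spectral density of $\Psi$ is at most a constant times that of $\Phi$. Therefore $e_n(\Psi)\le Ce_n(\Phi)$.

For the lower bound, take $\rho=cn^{-1/d}$ with $c$ small. Then $\Omega$ contains $2n$ disjoint balls of radius $\eta\rho$, and at least $n$ of them contain no node. Apply (21) with $\Psi$ in place of $\Phi$. This gives $e_n(\Psi)^2\ge cn^{-1-2\nu_0/d}$ for every choice of weights. ∎
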